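# The Steinhaus–Weil theorem beyond amenability at 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bingham and Ostaszewski, building on work of Solecki, proved subcontinuity and shift-compactness theorems for Polish groups that are amenable at 1. We replace amenability at 1 in the shift-compactness and interior-point theorems by a condition that is necessary and sufficient in every Polish group. We then strengthen the subcontinuity theorem to convergence in total variation along a single subsequence, for a class containing Solecki's basic examples and all solvable Polish groups. This goes strictly beyond the earlier theory: we exhibit a two-step nilpotent Polish group that is not amenable at 1.

## 1. Introduction

Throughout, $G$ is a Polish group, $d$ is a compatible left-invariant metric, and $|g|=d(g,1)$. Write $P(G)$ for the Borel probability measures and $\|\cdot\|$ for the total variation norm. Put $(\mu g)(A)=\mu(Ag^{-1})$ and $\mu*\nu=\int\mu g\,d\nu(g)$. A *null sequence* is a sequence $\mathbf t=(t_n)$ in $G\setminus\{1\}$ converging to $1$.

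A universally measurable set $E$ is *left Haar null* if some $\sigma\in P(G)$, called a *witness*, satisfies $\sigma(gE)=0$ for all $g$. Consider the following two conditions, each required of every universally measurable $E$ that is not left Haar null.

* *Steinhaus–Weil property:* $E^{-1}E$ is a neighbourhood of $1$.
* *Shift-compactness:* for every null sequence $\mathbf t$ there is $s\in E$ with $st_n\in E$ for infinitely many $n$.

The group is *amenable at 1* if, whenever $\mu_n\in P(G)$ and $1\in\operatorname{supp}\mu_n$, there are probability measures $\nu_n\ll\mu_n$ and $\nu$ with $\nu*\nu_n(K)\to\nu(K)$ for all compact $K$.

### Previous results

Solecki [S2, Theorem 1] proved that if $G$ is amenable at 1, then its left Haar null sets form a $\sigma$-ideal and it has the Steinhaus–Weil property. His basic examples are abelian groups, locally compact groups, countable products of locally compact groups with all but finitely many factors amenable, and inverse limits of sequences of amenable locally compact groups.

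For $G$ amenable at 1, the Subcontinuity Theorem of Bingham and Ostaszewski [BO, Theorem 1] gives, for each null sequence, a measure $\sigma\in P(G)$ with

$$\limsup_n\sigma(Kt_n)=\sigma(K)\quad\text{for all compact }K.\tag{1}$$

The subsequence realising the limit depends on $K$. They deduce shift-compactness [BO, Theorem 3]; for the abelian case see also [BJ]. Under a stronger hypothesis, which they verify for abelian groups, they obtain $\sigma(Kt_n)\to\sigma(K)$ when $|t_n|$ is non-increasing and at most $2^{-n}/(n+1)$ [BO, Theorems 4 and $1_S$].

In an arbitrary Polish group, Dodos [D] showed that $(E^{-1}E)^2$ is a neighbourhood of $1$ whenever $E$ is analytic and not left Haar null.

### New results

Call $\sigma\in P(G)$ **$\mathbf t$-recurrent** if

$$\sigma\big(\limsup_n Kt_n\big)=\sigma(K)\quad\text{for all compact }K.\tag{2}$$

Since $\limsup Kt_n\subseteq K$, Fatou's lemma shows that (1) implies (2). Moving the limit inside the measure gives the exact condition.

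**Theorem A.** *Let $G$ be any Polish group and $\mathbf t$ a null sequence. The following are equivalent.*

(a) *There is a $\mathbf t$-recurrent measure.*

(b) *There is one measure witnessing, for every universally measurable $E$, that $\{s\in E: st_n\in E\text{ for only finitely many }n\}$ is left Haar null.*

(c) *Every universally measurable $E$ that is not left Haar null contains a point $s$ with $st_n\in E$ infinitely often.*

(d) *For every closed $E$ that is not left Haar null, some $t_n$ lies in $E^{-1}E$.*

*Consequently, the Steinhaus–Weil property, its restriction to closed sets, shift-compactness, and the existence of a recurrent measure for every null sequence are all equivalent.*

*Moreover, if $G$ is not locally compact, there is a single closed set $E_{\mathbf t}$, with no $t_n$ in $E_{\mathbf t}^{-1}E_{\mathbf t}$, such that $\sigma$ is $\mathbf t$-recurrent if and only if $\sigma(gE_{\mathbf t})=0$ for all $g$.*

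The next theorem strengthens (1) and supplies recurrent measures in new groups.

**Theorem B.** *Let $G$ be a closed subgroup of a countable product of Polish groups, each solvable or locally compact, where all but finitely many of the locally compact factors are amenable. Then every null sequence has a subsequence $(s_n)$ for which some $\sigma\in P(G)$ satisfies*

$$\|\sigma s_n-\sigma\|\le2^{-n}\quad\text{for all }n.\tag{3}$$

*In particular, $\sigma(As_n)\to\sigma(A)$ uniformly over Borel sets $A$. No subsequence is needed in the following cases.*

(i) *Suppose $G$ is solvable and, for some $a>0$, $\sup_{|x|<a}|xtx^{-1}|\to0$ as $t\to1$. Then there are $r_n>0$ such that every sequence with $|s_n|\le r_n$ satisfies (3) for some $\sigma$.*

(ii) *If $G$ is abelian and $\sum|t_n|<\infty$, then $\|\sigma t_n-\sigma\|\to0$ for some $\sigma\in P(G)$.*

As (3) implies (2) for the original sequence, **every solvable Polish group is shift-compact and has the Steinhaus–Weil property.** This cannot be obtained from amenability at 1.

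**Theorem C.** *There is a two-step nilpotent Polish group that is the union of two left Haar null Borel sets. In particular, it is not amenable at 1.*

Thus the conclusions of the subcontinuity, shift-compactness and interior-point theorems can all hold when the left Haar null sets do not even form an ideal.

Finally, $G$ has a *free subgroup at 1* if some null sequence freely generates a free group whose finitely generated subgroups are discrete (see [S2], [R]).

**Corollary D.**

(i) *Every non-locally compact Polish group contains continuum many pairwise disjoint closed sets, each containing a left translate of every compact set. None of these sets is left Haar null.*

(ii) *Every Polish group with a free subgroup at 1 fails the Steinhaus–Weil property, and a closed set shows this.*

Solecki [S1] constructed continuum many disjoint closed non-Haar-null sets when $G$ has a two-sided invariant metric. He proved (ii) in [S2] under the additional hypothesis that $G$ is *strongly non-locally compact*: for every neighbourhood $U$ of $1$ there is a neighbourhood $V$ such that finitely many sets $gVh$ never cover $U$. Not every non-locally compact Polish group has this property; see [R].

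Theorem A applies to all Polish groups. I do not know whether the norm conclusion (3) holds in every group amenable at 1.

## 2. Translating compact sets apart

The necessity of (a) in Theorem A rests on Proposition 4 below. Its scheme of successive small translations comes from Solecki [S1] and Elekes and Vidnyánszky [EV, §3.2], who use an invariant metric. Lemmas 2 and 3 make the scheme work in every non-locally compact Polish group.

Put $B(r)=\{g:|g|<r\}$. Then $B(r)^{-1}=B(r)$ and $B(r)B(s)\subseteq B(r+s)$. The compatible metric

$$D(x,y)=d(x,y)+d(x^{-1},y^{-1})$$

is complete [BK, §1.2]. A family is *$\delta$-separated* if its members are at mutual $d$-distance at least $\delta$.

If $B(r)$ is totally bounded for $d$, then by symmetry it is totally bounded for $D$, and so has compact closure. Hence, when $G$ is not locally compact, every $B(r)$ contains an infinite $\delta$-separated set for some $\delta>0$.

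The first lemma is the metric form of P. M. Neumann's lemma due to Conant and Hanson [CH, Lemma 3.1]. We adapt their proof to control the size of the element obtained.

**Lemma 1.** *Suppose that each set $B(c_l)x_l$, $1\le l\le n$, contains an infinite $\delta$-separated set. For every finite $F\subseteq G$ there is $u\in G$ with*

$$|u|\le\sum_{l=1}^n2^{l-1}c_l,\qquad d(ux_l,F)\ge\delta/6\quad(1\le l\le n).$$

*Proof.* Use induction on $n$, taking $u=1$ for $n=0$. Put $\varepsilon=\delta/6$ and $R=\sum_{l=2}^n2^{l-2}c_l$. An open ball of radius $\delta/2$ contains at most one point of a $\delta$-separated set. So there is $a\in B(c_1)$ with $d(ax_1,F)\ge3\varepsilon$.

For each $y\in F$ for which it is possible, choose $g_y$ with $|g_y|\le R$ and $d(g_yx_1,y)<\varepsilon$. Let $F'=F\cup\bigcup_yg_ya^{-1}F$. By induction there is $h$ with $|h|\le R$ and $d(hx_l,F')\ge\varepsilon$ for $l\ge2$.

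If $d(hx_1,F)\ge\varepsilon$, take $u=h$. Otherwise $d(hx_1,y)<\varepsilon$ for some $y\in F$, so $g_y$ is defined. Take $u=ag_y^{-1}h$. Then $|u|\le c_1+2R$. Also

$$d(ux_1,ax_1)=d(hx_1,g_yx_1)<2\varepsilon,$$

so $d(ux_1,F)\ge\varepsilon$. For $l\ge2$ we have $d(ux_l,F)=d(hx_l,g_ya^{-1}F)\ge\varepsilon$. ∎

For the rest of this section, $G$ is not locally compact.

**Lemma 2.** *For every $r>0$ there are $\eta>0$ and $w_1,w_2,\ldots\in B(r)$ such that*

$$d(w_j^{-1}w_l,\;w_k^{-1}w_l)\ge\eta\quad\text{whenever }k,l<j.\tag{4}$$

*In particular, $(w_j^{-1}w_l)_{j>l}$ is $\eta$-separated for each $l$. Taking $k=l$ shows that $(w_j)$ is $\eta$-separated.*

*Proof.* Put $s=r/2$, and choose $\delta>0$ and a $\delta$-separated sequence $(a_i)$ in $B(s)$. Call $x$ *$c$-movable* if $B(c)x$ contains an infinite $\delta$-separated set.

*Case 1: for some $c>0$, no point of $B(s)$ is $c$-movable.*

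Let $x\in B(s)$. No open ball of radius $c/2$ contains $a_ix$ for infinitely many $i$. Otherwise, fixing one such index $k$, we would have $x^{-1}a_k^{-1}a_i\in B(c)x^{-1}$ for infinitely many $i$. These points are $\delta$-separated, so $x^{-1}$ would be $c$-movable.

Given $w_1,\dots,w_{j-1}\in B(s)$, it follows that for large $i$ we have $d(a_iw_l,w_k^{-1}w_l)\ge c/2$ for all $k,l<j$. Put $w_j=a_i^{-1}$. This gives (4) with $\eta=c/2$.

*Case 2: for every $c>0$, some point of $B(s)$ is $c$-movable.*

Fix $c_l>0$ with $\sum_l2^{l-1}c_l<s$. We construct $w_j\in B(r)$ so that $w_j$ is $c_j$-movable and (4) holds with $\eta=\delta/12$. Given the earlier terms, put

$$F=\{w_k^{-1}w_l:k,l<j\},\qquad N=(j-1)|F|+1.$$

Applying Lemma 1 successively $N$ times gives $u_1,\dots,u_N\in B(s)$ such that $(u_iw_l)_{i\le N}$ is $\delta/6$-separated for each $l<j$. Next choose $c>0$ with $u_i^{-1}B(c)u_i\subseteq B(c_j)$ for all $i\le N$. Then choose a $c$-movable $x\in B(s)$.

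For each $l<j$ and $f\in F$, at most one $i$ satisfies $d(u_iw_l,xf)<\delta/12$. Hence some $i$ satisfies none of these inequalities. Put $w_j=u_i^{-1}x\in B(r)$. Then

$$d(w_j^{-1}w_l,f)=d(u_iw_l,xf)\ge\delta/12\qquad(l<j,\ f\in F).$$

Finally, $B(c_j)w_j\supseteq u_i^{-1}B(c)x$, so $w_j$ is $c_j$-movable. ∎

**Lemma 3.** *For every $r>0$ there are elements $h_j\in B(r)$, numbers $r_j>0$, closed sets $C_j$ and labels $\ell_j\in\mathbb N$, for $j\in\mathbb N$, such that:*

(a) *for every compact $K$ and every $m\in\mathbb N$, some $j$ has $K\subseteq C_j$ and $\ell_j=m$;*

(b) *the sets $B(r_j)h_jC_j$ are pairwise disjoint and form a locally finite family.*

*Proof.* Take $\eta$ and $(w_k)$ from Lemma 2, and fix a countable dense set $X\subseteq G$. Call $(F,\rho)$ *admissible* if $F\subseteq X$ is finite, $\rho>0$ is rational, and

$$fB(2\rho)f^{-1}\subseteq B(\eta/4)\qquad(f\in F).$$

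Every compact $K$ lies in $FB(\rho)$ for some admissible pair. Indeed, by compactness, for small $\rho$ the displayed inclusion holds for all $f$ in an open set $O\supseteq K$. Now cover $K$ by finitely many $\rho$-balls centred in $O\cap X$.

Enumerate as $(F_j,\rho_j,\ell_j)$ all triples consisting of an admissible pair and a natural number. Put

$$C_j=F_j\{g:|g|\le\rho_j\},\qquad O_j=F_jB(2\rho_j).$$

Then (a) holds.

Fix $i,j$ and put $H=F_iF_j^{-1}$. Admissibility of the pair with the larger radius gives

$$O_iO_j^{-1}=F_iB(2\rho_i)B(2\rho_j)F_j^{-1}\subseteq HB(\eta/2)\cup B(\eta/2)H.$$

If $w_lO_i$ meets $w_kO_j$, then $w_l^{-1}w_k\in O_iO_j^{-1}$. Therefore

$$w_k\in w_lHB(\eta/2)\quad\text{or}\quad w_k^{-1}w_l\in H^{-1}B(\eta/2).$$

By Lemma 2, for fixed $i,j,l$ this happens for only finitely many $k$.

We can therefore choose $h_j$ recursively among the $w_k$ so that $h_jO_j$ misses both $h_iO_i$ and $w_1O_i$ for all $i<j$. The sets $h_jO_j$ are disjoint. They form a locally finite family, because the open sets $w_1O_i$ cover $G$ and each meets only finitely many of them.

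Finally, choose $r_j$ with $B(r_j)h_jf\subseteq h_jfB(\rho_j)$ for all $f\in F_j$. Then $B(r_j)h_jC_j\subseteq h_jO_j$, which proves (b). ∎

Let $\mathcal K(G)$ be the Polish space of non-empty compact subsets of $G$, with the Vietoris topology.

**Proposition 4.** *Let $Z$ be a non-empty Polish space and $z\mapsto L_z\in\mathcal K(G)$ a continuous map. There are a closed set $Y\subseteq\mathbb N^{\mathbb N}$, a continuous surjection $\pi:Y\to Z$ and a continuous map $g:Y\to G$ such that:*

(a) *the sets $g(p)L_{\pi(p)}$, $p\in Y$, are pairwise disjoint;*

(b) *if $Z_0\subseteq Z$ is closed and $z\mapsto K_z\in\mathcal K(G)$ is continuous with $K_z\subseteq L_z$, then $\bigcup_{\pi(p)\in Z_0}g(p)K_{\pi(p)}$ is closed.*

*Proof.* Since $Z$ is a continuous image of $\mathbb N^{\mathbb N}$, we may assume $Z=\mathbb N^{\mathbb N}$.

We define $g_s\in G$ and $\varepsilon_s>0$ for finite sequences $s$, starting with $g_\emptyset=1$ and $\varepsilon_\emptyset=1$. Given $s$ of length $n$, apply Lemma 3 with $r=\varepsilon_s$, and call the resulting objects $h_{sj},r_{sj},C_{sj},\ell_{sj}$. Put

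$$g_{sj}=h_{sj}g_s,\qquad Q_{sj}=B(r_{sj})h_{sj}C_{sj}.$$

Choose $\varepsilon_{sj}\le\min(\varepsilon_s/2,\,r_{sj}/3)$ so small that $D(ug_{sj},g_{sj})<2^{-n}$ for all $u\in B(\varepsilon_{sj})$.

The limit $g(p)=\lim_ng_{p|n}$ exists uniformly in $p\in\mathbb N^{\mathbb N}$, so it is continuous. For $n\ge1$,

$$|g(p)g_{p|n}^{-1}|\le\sum_{k\ge n}\varepsilon_{p|k}\le2\varepsilon_{p|n}<r_{p|n}.\tag{5}$$

Define the continuous map $\pi(p)=(\ell_{p|1},\ell_{p|2},\dots)$ and the closed set

$$Y=\{p: g_{p|(n-1)}L_{\pi(p)}\subseteq C_{p|n}\text{ for all }n\ge1\}.$$

Given $z$, Lemma 3(a) lets us choose the coordinates of $p$ successively so that $g_{p|(n-1)}L_z\subseteq C_{p|n}$ and $\ell_{p|n}=z_n$. Thus $\pi(Y)=Z$.

By (5), $g(p)L_{\pi(p)}\subseteq Q_{p|n}$ for $p\in Y$ and $n\ge1$. For each $s$ the sets $Q_{sj}$ are disjoint, which proves (a).

For (b), suppose $x_i\in g(p_i)K_{\pi(p_i)}$, where $p_i\in Y$, $\pi(p_i)\in Z_0$ and $x_i\to x$. By local finiteness of $(Q_j)_j$, the first coordinates of the $p_i$ take only finitely many values. Pass to a subsequence on which the first coordinate is constant, and repeat with the later coordinates. A diagonal subsequence converges to some $p\in Y$ with $\pi(p)\in Z_0$. By continuity, $x\in g(p)K_{\pi(p)}$. ∎

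*Proof of Corollary D(i).* Take $Z=\mathcal K(G)\times2^{\mathbb N}$ and $L_{(K,\alpha)}=K$. Apply Proposition 4(b) with $K_z=L_z$ and $Z_0=\mathcal K(G)\times\{\alpha\}$, for each $\alpha$. The resulting closed sets are disjoint, and each contains a left translate of every compact set. They are not left Haar null, because every probability measure charges a compact set. ∎

## 3. Proof of Theorem A

Call $A$ *$\mathbf t$-independent* if $A\cap At_n=\emptyset$ for all $n$. Equivalently, no $t_n$ lies in $A^{-1}A$.

**Lemma 5.** *For $\sigma\in P(G)$ the following are equivalent.*

(i) *$\sigma$ is $\mathbf t$-recurrent.*

(ii) *$\sigma$ vanishes on all compact $\mathbf t$-independent sets.*

(iii) *$\sigma(A\setminus\limsup At_n)=0$ for all universally measurable $A$.*

*In particular, by (ii), recurrence for $(t_n)$ and for $(t_n^{-1})$ are equivalent.*

*Proof.* For compact $K$ we have $\limsup Kt_n\subseteq K$. This gives (iii)⇒(i). It also shows that $\limsup Kt_n$ is empty when $K$ is independent, which gives (i)⇒(ii).

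If (iii) fails, then $A\setminus\bigcup_{n>N}At_n$ has positive measure for some $N$. It contains a compact set $K$ of positive measure and of $d$-diameter less than $\min_{n\le N}|t_n|$. Since $d(x,xt_n)=|t_n|$, the set $K$ is independent. So (ii) fails. ∎

**The set $E_{\mathbf t}$.** Suppose $G$ is not locally compact. Let $Z\subseteq\mathcal K(G)$ consist of the independent sets. It contains the singletons. It is a $G_\delta$, hence Polish, because each condition $K\cap Kt_n=\emptyset$ is open.

Let $T=\{1\}\cup\{t_n:n\in\mathbb N\}$, a compact set. Apply Proposition 4 to $L_K=KT$, and put

$$E_{\mathbf t}=\bigcup_{p\in Y}g(p)\pi(p).$$

This set is closed by Proposition 4(b). It is independent, since each piece is independent and the sets $g(p)\pi(p)T$ are disjoint. It contains a left translate of every compact independent set.

If $\sigma$ vanishes on all left translates of $E_{\mathbf t}$, it therefore satisfies Lemma 5(ii). Conversely, each $gE_{\mathbf t}$ is closed and independent, so by inner regularity it is null for every recurrent measure. This proves the last assertion of the theorem.

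**(a)⇒(b).** The exceptional set in (b) is $X(E)=E\setminus\limsup Et_n^{-1}$, and $gX(E)=X(gE)$. If $\sigma$ is recurrent, Lemma 5 applied to $(t_n^{-1})$ gives $\sigma(gX(E))=0$ for all $g$.

**(b)⇒(c).** If $E$ is not left Haar null, then $X(E)\ne E$.

**(c)⇒(d).** This is immediate.

**(d)⇒(a).** If $G$ is locally compact, take $\sigma$ absolutely continuous with respect to Haar measure. By the classical Steinhaus–Weil theorem, $K^{-1}K$ is a neighbourhood of $1$ whenever $\sigma(K)>0$. So Lemma 5(ii) holds. If $G$ is not locally compact, (d) implies that $E_{\mathbf t}$ is left Haar null, and any witness is recurrent.

Finally, the Steinhaus–Weil property for closed sets gives (d), and hence (a) and (c), for every null sequence. Conversely, (c) for every null sequence gives the full Steinhaus–Weil property: otherwise some null sequence would avoid $E^{-1}E$. ∎

*Proof of Corollary D(ii).* Let $\mathbf t$ be the null sequence of free generators, let $\Gamma$ be the group it generates, and put $S=\{t_n^{\pm1}:n\in\mathbb N\}$. By Theorem A it suffices to show that no $\sigma\in P(G)$ is $\mathbf t$-recurrent.

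Choose positive weights $c_\gamma$ of sum $1$ and put $\nu=\sum_{\gamma\in\Gamma}c_\gamma\,\sigma\gamma$. Then $\sigma\ll\nu$, and right translations by $\Gamma$ preserve the $\nu$-null sets.

The group $\Gamma_N=\langle t_1,\dots,t_N\rangle$ is discrete, hence closed. Its left cosets have a Borel transversal $R_N$ [K, 12.17]. Write $x=\rho w$, with $\rho\in R_N$ and $w\in\Gamma_N$ a reduced word. For $s\in S$, let $f_{N,s}(x)$ be $1$ if $w$ ends in $s^{-1}$, and $0$ otherwise. These Borel functions satisfy

$$\sum_{s\in S}f_{N,s}\le1,\qquad f_{N,s}(x)+f_{N,s^{-1}}(xs)=1\quad(s\in S\cap\Gamma_N).$$

Along a subsequence of $N$, each $f_{N,s}$ converges weak* in $L^\infty(\nu)$ to some $f_s\ge0$. Right translation by $s$ is weak* continuous, as it preserves the measure class. So for all $x$ in a conull Borel set $X$,

$$\sum_sf_s(x)\le1,\qquad f_s(x)+f_{s^{-1}}(xs)=1\quad(s\in S).$$

By the first relation, for some $N$ the set

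$$A=\{x\in X:f_s(x)<1/2\text{ for all }s=t_n^{\pm1},\ n\ge N\}$$

has positive $\sigma$-measure. By the second, $A\cap At_n=\emptyset$ for $n\ge N$. Thus Lemma 5(iii) fails. ∎

## 4. Proof of Theorem B

As in the abelian argument of [S2] and [BO], the measure is an infinite convolution. Here each new factor is made almost invariant under the conjugates of the next term by all possible products of the earlier factors.

### Solvable groups

Let $H$ be solvable of derived length at most $q$. Fix $m\in\mathbb N$ and $\varepsilon>0$. The free solvable group of derived length $q$ on generators $e_1,\dots,e_m$ is amenable. It therefore carries a finitely supported probability measure $p$ with $\|pe_i-p\|\le\varepsilon$ for all $i$.

Let $M$ be the size of its support, and let $R\ge1$ bound the word lengths in the support. Pushing $p$ forward along homomorphisms into $H$ gives the following.

**(F)** *For every $C\subseteq H$ with $1\le|C|\le m$ there is a probability measure $\gamma$, supported on at most $M$ words of length at most $R$ in $C\cup C^{-1}$, such that $\|\gamma c-\gamma\|\le\varepsilon$ for all $c\in C$. The numbers $M$ and $R$ depend only on $q,m,\varepsilon$.*

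### One step in a product

Suppose first that $G=\prod_{k\ge1}G_k$ is the whole product. Call $K=\prod K_k$ a *box* if every $K_k$ is non-empty and compact, and is finite when $G_k$ is solvable. The product of two boxes in $G$ is a box.

**Lemma 6.** *For every box $K$, every $\varepsilon>0$ and every neighbourhood $V$ of $1$, there is a neighbourhood $U$ of $1$ with the following property. For each $t\in U$ there is $\gamma\in P(G)$, carried by a box contained in $V$, such that*

$$\|\gamma\,xtx^{-1}-\gamma\|\le\varepsilon\qquad(x\in K).$$

*Proof.* We may assume $V=\prod_{k\le k_0}V_k\times\prod_{k>k_0}G_k$, with all non-amenable locally compact factors among the first $k_0$.

For $t=(t^{(k)})_k$, put $C_k=\{xt^{(k)}x^{-1}:x\in K_k\}$. This compact set lies in any prescribed neighbourhood of $1$ once $t^{(k)}$ is close enough to $1$. We choose compactly supported measures $\gamma_k$ with $\|\gamma_kc-\gamma_k\|\le2^{-k}\varepsilon$ for all $c\in C_k$.

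* If $G_k$ is solvable, use (F) with $m=|K_k|$. This works for every $t^{(k)}$ and gives finite support. When $k\le k_0$, the bound on word length puts the support inside $V_k$ provided $t^{(k)}$ is close enough to $1$.
* If $G_k$ is not solvable and $k\le k_0$, use normalised Haar measure on a compact neighbourhood of $1$ inside $V_k$. Translation is norm continuous on $L^1(G_k)$, so the estimate holds provided $t^{(k)}$ is close enough to $1$.
* If $G_k$ is not solvable and $k>k_0$, it is locally compact and amenable. Reiter's condition supplies $\gamma_k$ for any compact $C_k$.

Only finitely many coordinates of $t$ have been restricted, and these restrictions define $U$. Take $\gamma=\bigotimes_k\gamma_k$. The total variation distance between two product probability measures is at most the sum of the distances between their factors. ∎

### The measure

Start with $\kappa_0=\delta_1$ and $K^0=\{1\}$. Suppose that $\kappa_{n-1}$ is carried by the box $K^{n-1}$. By compactness, choose a neighbourhood $V$ of $1$ such that

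$$D(vx,x)\le2^{-n}\qquad(v\in V,\ x\in K^{n-1}).\tag{6}$$

Apply Lemma 6 to $K^{n-1}$, $2^{-n}$ and $V$. Let $s_n\in U$ be a term of the null sequence later than those already chosen. Let $\gamma_n$ be the corresponding measure, carried by a box $J_n\subseteq V$. Put $\kappa_n=\gamma_n*\kappa_{n-1}$ and $K^n=J_nK^{n-1}$. The identity

$$\kappa_ns_n-\kappa_n=\int\big(\gamma_n\,xs_nx^{-1}-\gamma_n\big)x\;d\kappa_{n-1}(x)$$

gives $\|\kappa_ns_n-\kappa_n\|\le2^{-n}$.

Let $X_n\in J_n$ be independent random variables with laws $\gamma_n$. By (6) and completeness, $X_n\cdots X_1$ converges. Let $\sigma$ be the law of the limit. For each $n$, the limit $\lim_kX_k\cdots X_{n+1}$ also exists, and it is independent of $X_1,\dots,X_n$. If its law is $\tau_n$, then $\sigma=\tau_n*\kappa_n$. Hence

$$\|\sigma s_n-\sigma\|\le\|\kappa_ns_n-\kappa_n\|\le2^{-n}.$$

### Closed subgroups

Let $G$ be closed in the product $\widetilde G$. For a null sequence in $G$, construct $(s_n)$ and $\widetilde\sigma\in P(\widetilde G)$ as above.

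Let $\rho$ be a Borel selector for the left cosets of $G$ [K, 12.17], and put $\varphi(x)=\rho(x)^{-1}x\in G$. Then $\varphi(xs)=\varphi(x)s$ for $s\in G$. So $\varphi_*\widetilde\sigma$ satisfies (3).

### Whole sequences

(i) Put $m_0=1$. Let $M_n,R_n$ be the constants in (F) for $m=m_{n-1}$ and $\varepsilon=2^{-n}$, and put $m_n=M_nm_{n-1}$.

Choose $0<b_n\le2^{-n}a$ so that $|x^{-1}vx|\le2^{-n}$ whenever $|x|<a$ and $|v|<b_n$. Then choose $r_n>0$ so that $|xtx^{-1}|<b_n/R_n$ whenever $|x|<a$ and $|t|\le r_n$. None of these constants depends on the sequence.

Given $|s_n|\le r_n$, run the construction using (F) with $C=\{xs_nx^{-1}:x\in K^{n-1}\}$ and $J_n=\operatorname{supp}\gamma_n$. Inductively,

$$J_n\subseteq B(b_n),\qquad |K^n|\le m_n,\qquad K^n\subseteq B(b_1+\dots+b_n)\subseteq B(a).$$

For $v\in J_n$ and $x\in K^{n-1}$ we have

$$D(vx,x)=|x^{-1}vx|+|v|\le(1+a)2^{-n}.$$

This replaces (6), and the rest of the proof is unchanged.

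(ii) Choose positive integers $M_n\to\infty$ with $\sum M_n|t_n|<\infty$. Put $\gamma_n=M_n^{-1}\sum_{0\le j<M_n}\delta_{t_n^j}$. The infinite convolution $\sigma$ of these measures converges. By commutativity, $\|\sigma t_n-\sigma\|\le\|\gamma_nt_n-\gamma_n\|\le2/M_n$. ∎

## 5. Proof of Theorem C

Let $I$ be the disjoint union of sets $I_k$ of size $2^{5k}$, for $k\ge1$. Using real Hilbert spaces, put

$$G=\ell^2(I)\times\ell^2(I)\times\ell^2(I\times I),$$

with multiplication

$$(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+a\otimes b').$$

In the norm topology this is a two-step nilpotent Polish group.

Put $\theta_k=2^{-k}$. Let $A$ be the Borel set of all $(a,b,c)$ such that, for every sufficiently large $k$, some $i\in I_k$ satisfies

$$a_i>\theta_k/2\qquad\text{and}\qquad|c_{ij}|<\theta_k^2/4\ \text{ for all }j\in I_k.\tag{7}$$

Choose $i_k\in I_k$ independently and uniformly, and put $\xi=\sum_k\theta_ke_{i_k}\in\ell^2(I)$. We claim that for every fixed $x=(a,b,c)$, almost surely

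$$x\,(\xi,0,0)\in A\qquad\text{and}\qquad x\,(0,\xi,0)\notin A.\tag{8}$$

Put $q_i=a_i^2+\sum_j(c_{ij}^2+c_{ji}^2)$ and $Q=\sum_iq_i<\infty$. By Markov's inequality,

$$\Pr\big(q_{i_k}\ge\theta_k^4/16\big)\le\frac{16Q}{\theta_k^4|I_k|}=16Q\,2^{-k}.$$

By the Borel–Cantelli lemma, almost surely for all large $k$,

$$|a_{i_k}|,\ |c_{i_kj}|,\ |c_{ji_k}|<\theta_k^2/4\qquad(j\in I).$$

For such $k$, the point $x(\xi,0,0)=(a+\xi,b,c)$ satisfies (7) with $i=i_k$. This proves the first half of (8).

On the other hand, $x(0,\xi,0)=(a,b+\xi,c+a\otimes\xi)$. If $i\in I_k$ and $a_i>\theta_k/2$, then the $(i,i_k)$ entry of its third coordinate is

$$c_{i\,i_k}+a_i\theta_k>\theta_k^2/4.$$

So (7) fails for all large $k$, which proves the second half.

Since $x$ was arbitrary, the law of $(0,\xi,0)$ witnesses that $A$ is left Haar null, and the law of $(\xi,0,0)$ witnesses the same for $G\setminus A$. The group itself is not left Haar null, so the left Haar null sets do not form an ideal. By [S2, Theorem 1], $G$ is not amenable at 1. ∎
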